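\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pn}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A Gaussian proof of the birational Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short and elementary proof of the Torelli type theorem of Chi and Yau \cite[Theorem 4.1]{cy}.

Let $M$ be a smooth complex projective variety. The space $H^0(M,mK_M)$ carries the pseudonorm $\pn{\eta}=\int_M|\eta|^{2/m}$, which is preserved by birational maps. The theorem is a converse. For varieties of general type and suitable $m$, every linear isometry between two such spaces comes from a birational map, up to a constant of modulus one.

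For curves and $m=2$ this goes back to Royden \cite{royden}. Chi and Yau expand $\pn{\eta_0+t\eta}$ as $t\to0$ on a log resolution of the divisor of $\eta_0$, and they locate a point of $M$ by making this divisor very singular there; see also \cite{chi}. The simplest proof known to us is due to Antonakoudis \cite{anton}. As recorded in \cite[\S1]{chip} (see also the survey \cite{yau}), he observed that the theorem follows from the equimeasurability theorem of Plotkin \cite{plotkin} and Rudin \cite{rudin} for isometries between subspaces of $L^p$. Markovic \cite{mark} had used that theorem for Riemann surfaces, and it is also the basis of \cite{dwzz} and \cite{ina}. The difficulty then lies in the equimeasurability theorem, which Rudin proves with Fourier transforms and Wiener's theorem on invariant subspaces. Over $p$-adic fields, Chi \cite{chip} and Lee \cite{lee} prove equimeasurability more directly.

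Our proof needs neither asymptotic expansions nor equimeasurability. It has three steps.
\smallskip

{\bf 1.~Averaging.} We convolve the pseudonorm with a Gaussian. The result is an everywhere convergent power series (Section 2).

{\bf 2.~Equations.} The coefficients of this series determine the $L^2$ norms of polynomials in the sections, and hence which polynomials vanish. So the pseudonorm determines the equations of the pluricanonical image (Section 3).

{\bf 3.~The birational map.} Two varieties that map birationally onto the same image are birational, and an eigenvector supplies the constant (Section 4).
\smallskip

The analysis involved is Tonelli's theorem and termwise integration of power series. The argument applies to every $m\geq2$ for which the two $m$-canonical maps are birational, with or without base points. To reach this range of $m$, Chi and Yau quote the boundedness theorem of \cite{hm} and \cite{taka}. Under their hypotheses a standard Koszul argument is enough, and it gives an explicit bound. Thus the only substantial result quoted in our proof of their theorem is Kawamata--Viehweg vanishing, and it is used only for this bound.

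The idea of reading moments from a power series expansion of $\int|1+zf|^p$ is classical in the study of $L^p$ isometries; see Forelli \cite{forelli} and the account of de la Salle \cite{dls}. That expansion needs $f$ to be bounded, whereas ratios of pluricanonical forms have poles. Our contribution is to remove this obstacle by adding a Gaussian random section, so that only bounded functions are ever expanded. The property of Gaussians that we use is the familiar one by which Hilbert space is embedded in $L^p$. We claim novelty only for the proof: Theorems \ref{image} and \ref{criterion} below also follow by the method of Antonakoudis.

\section{Pseudonorms on $H^0(M,mK_M)$ and their Gaussian averages}

\subsection{The pseudonorm}\label{setup}
Throughout, $M$ and $M'$ are smooth connected complex projective varieties of positive dimension, $m\geq2$ is an integer, and $p=2/m\in(0,1]$. We shall use the inequality $|a+b|^p\leq|a|^p+|b|^p$.

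If $\eta\in H^0(M,mK_M)$ is written locally as $g\,(dw_1\wedge\dots\wedge dw_n)^{\otimes m}$, then $|g|^p$ times Lebesgue measure in the coordinates $w$ does not depend on the coordinates. This defines a measure $\langle\eta\rangle$ on $M$, and the \emph{pseudonorm} of $\eta$ is
$$\pn{\eta}=\int_M\langle\eta\rangle .$$
A \emph{linear isometry} is a complex linear bijection that preserves pseudonorms. For a birational map $\psi:M'\dashrightarrow M$, the usual isomorphism $\psi^*:H^0(M,mK_M)\to H^0(M',mK_{M'})$ is a linear isometry, by the change of variables formula.

Let $s=(s_1,\dots,s_N)$ be linearly independent elements of $H^0(M,mK_M)$, with $N\geq1$. For $z\in\C^N$ we write $z\cdot s=\sum z_js_j$, and $|z|$ is the Euclidean norm. On the open set $U=\{s_1\neq0\}$, whose complement has measure zero, put
$$f=\Big(1,\frac{s_2}{s_1},\dots,\frac{s_N}{s_1}\Big),\qquad
\sigma=\frac{f}{|f|},\qquad \mu=|f|^p\langle s_1\rangle .$$
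Then $\sigma$ is a continuous map from $U$ to the unit sphere of $\C^N$, and $\sigma_1>0$. The measure $\mu$ has a positive continuous density on $U$. It is finite, because $|f|^p\leq\sum|f_j|^p$ gives $\mu(U)\leq\sum\pn{s_j}$. Since $z\cdot s=(z\cdot f)s_1$, we have
\begin{equation}\label{rep}
\pn{z\cdot s}=\int_U|z\cdot\sigma|^p\,d\mu .
\end{equation}

\subsection{An expansion in one variable}
Let $\gamma_N$ be the probability measure on $\C^N$ with density $\pi^{-N}e^{-|w|^2}$, and let
$$h(t)=\int_\C|t+u|^p\,d\gamma_1(u),\qquad t\in\C .$$

\begin{lemm}\label{one}
We have $h(t)=\sum_{k\geq0}a_k|t|^{2k}$, where the power series converges everywhere and $a_k\neq0$ for infinitely many $k$.
\end{lemm}

\begin{proof}
Replacing $u$ by $u-t$ and expanding two exponentials, we get
$$h(t)=e^{-|t|^2}\int_\C|u|^p\,e^{t\bar u}e^{\bar tu}\,d\gamma_1(u)
=e^{-|t|^2}\sum_{j\geq0}\frac{|t|^{2j}}{(j!)^2}\int_\C|u|^{p+2j}\,d\gamma_1(u).$$
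Termwise integration is allowed because the double series is dominated by $|u|^pe^{2|t||u|}$. The terms $|u|^pu^i\bar u^j$ with $i\neq j$ integrate to zero by rotation invariance. So $h$ is a product of two everywhere convergent power series in $|t|^2$.

Since $\big||t+u|^p-|t|^p\big|\leq|u|^p$, the difference $h(t)-|t|^p$ is bounded. Thus $h$ is unbounded and is $o(|t|^2)$ at infinity, so it is not a polynomial in $|t|^2$.
\end{proof}

\subsection{The Gaussian average of the pseudonorm}

\begin{lemm}\label{average}
For every $z\in\C^N$,
\begin{equation}\label{key}
\int_{\C^N}\pn{(z+w)\cdot s}\,d\gamma_N(w)=\sum_{k\geq0}a_k\int_U|z\cdot\sigma|^{2k}\,d\mu .
\end{equation}
\end{lemm}

\begin{proof}
Fix $x\in U$. Since $|\sigma(x)|=1$, the linear form $w\mapsto w\cdot\sigma(x)$ is the first coordinate of a unitary coordinate system on $\C^N$. It therefore carries $\gamma_N$ to $\gamma_1$. By \eqref{rep} and Tonelli's theorem, the left side of \eqref{key} equals
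$$\int_U\int_{\C^N}|z\cdot\sigma+w\cdot\sigma|^p\,d\gamma_N(w)\,d\mu=\int_Uh(z\cdot\sigma)\,d\mu .$$
As $|z\cdot\sigma|\leq|z|$ and $\mu$ is finite, the series of Lemma \ref{one} can be integrated term by term.
\end{proof}

\section{The Equations of the Pluricanonical Images}

The left side of \eqref{key} depends only on the pseudonorm. We now read the polynomial relations among the $s_j$ from the right side.

\begin{theorem}\label{image}
Let $s_1,\dots,s_N\in H^0(M,mK_M)$ and $s'_1,\dots,s'_N\in H^0(M',mK_{M'})$ be two linearly independent families such that $\pn{z\cdot s}=\pn{z\cdot s'}$ for all $z\in\C^N$. Then for every homogeneous polynomial $P\in\C[X_1,\dots,X_N]$,
$$P(s)=0\iff P(s')=0 .$$
In other words, the images of the rational maps $[s_1:\dots:s_N]$ and $[s'_1:\dots:s'_N]$ have the same Zariski closure in $\PP^{N-1}$.
\end{theorem}

\begin{proof}
Define $U'$, $\sigma'$, $\mu'$ from $s'$ as in \S\ref{setup}. By Lemma \ref{one} we can choose $k\geq\deg P$ with $a_k\neq0$. The left side of \eqref{key} is the same for $s$ and $s'$. Replacing $z$ by $\lambda z$ with $\lambda$ real and comparing the coefficients of $\lambda^{2k}$, we find
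$$\int_U|z\cdot\sigma|^{2k}\,d\mu=\int_{U'}|z\cdot\sigma'|^{2k}\,d\mu'\qquad\text{for all }z\in\C^N.$$
Both sides are polynomials in $z$ and $\bar z$. For multi-indices with $|\alpha|=|\beta|=k$, the coefficient of $z^\alpha\bar z^\beta$ on the left is $\frac{(k!)^2}{\alpha!\,\beta!}\int_U\sigma^\alpha\bar\sigma^\beta\,d\mu$, and likewise on the right. So these integrals agree for $s$ and $s'$. Taking linear combinations gives
$$\int_U|Q(\sigma)|^2\,d\mu=\int_{U'}|Q(\sigma')|^2\,d\mu'$$
for every homogeneous polynomial $Q$ of degree $k$.

Take $Q=X_1^{k-\deg P}P$. Since $\sigma_1>0$ and $\mu$ has positive density, the left side is zero exactly when $P(\sigma)\equiv0$ on $U$, that is, when $P(s)=0$. In the same way, the right side is zero exactly when $P(s')=0$.
\end{proof}

\begin{rema}
For $m=1$ we would have $p=2$ and $h(t)=1+|t|^2$, so no $k\geq2$ would be available. This reflects the fact that $H^0(M,K_M)$ is a Hilbert space, whose only isometric invariant is its dimension.
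\end{rema}

\section{Birational Maps between Varieties of General Type}

We say that $|mK_M|$ is \emph{birational} if the associated rational map sends $M$ birationally onto the closure of its image.

\begin{theorem}\label{criterion}
Suppose that $m\geq2$ and that $|mK_M|$ and $|mK_{M'}|$ are birational. For every linear isometry $\iota:H^0(M,mK_M)\to H^0(M',mK_{M'})$ there is a unique pair consisting of a birational map $\psi:M'\dashrightarrow M$ and a number $c\in\C$ such that $\psi^*=c\iota$. Moreover $|c|=1$.
\end{theorem}

\begin{proof}
Choose a basis $s_1,\dots,s_N$ of $H^0(M,mK_M)$ and put $s'_j=\iota s_j$. By Theorem \ref{image}, the maps $\varphi=[s_1:\dots:s_N]$ and $\varphi'=[s'_1:\dots:s'_N]$ are birational onto the same variety. Let $\psi=\varphi^{-1}\circ\varphi'$.

The equality $\varphi\circ\psi=\varphi'$ says that $\psi^*s_j=gs'_j$ for all $j$, where $g$ is a rational function on $M'$. So the endomorphism $\psi^*\circ\iota^{-1}$ of the finite-dimensional space $H^0(M',mK_{M'})$ is multiplication by $g$. It has an eigenvector $\eta\neq0$, with eigenvalue $c$, and $(g-c)\eta=0$ forces $g=c$. Hence $\psi^*=c\iota$. As $\psi^*$ and $\iota$ preserve pseudonorms and $\pn{c\eta}=|c|^p\pn{\eta}$, we get $|c|=1$.

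If also $\psi_1^*=c_1\iota$, then $\varphi\circ\psi_1=\varphi'$. So $\psi_1=\psi$, and then $c_1=c$.
\end{proof}

It remains to see that the hypotheses of Chi and Yau make the linear systems birational. We use the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{laz}: \emph{if $D$ is a nef and big divisor on a smooth complex projective variety $M$, then $H^q(M,K_M+D)=0$ for all $q>0$.} The argument is the standard one from Castelnuovo--Mumford regularity; compare \cite[\S1.8]{laz}.

\begin{lemm}\label{bound}
Let $M$ be of general type and of dimension $n$. Let $d,m_0$ be positive integers such that $|jdK_M|$ is base point free for all $j\geq m_0$. Then $|rdK_M|$ is birational for every $r\geq(n+1)m_0+1$.
\end{lemm}

\begin{proof}
Put $K=K_M$ and $L=m_0dK$. As $|L|$ is base point free and $K$ is big, $K$ is nef and $L^n>0$. So $n+1$ general sections $t_0,\dots,t_n$ of $L$ define a surjective morphism $\pi:M\to\PP^n$. Its fibres over some dense Zariski open set $\Omega$ are finite and reduced.

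Such a fibre $Z$ is cut out by $n$ sections of $L$. Its ideal sheaf $\mathcal I_Z$ therefore has a Koszul resolution by direct sums of the sheaves $\mathcal O(-iL)$ with $1\leq i\leq n$. For these $i$ we have $rd-im_0d\geq2$, so $rdK-iL$ has no higher cohomology by the vanishing theorem. Hence $H^1(M,\mathcal I_Z(rdK))=0$, and $|rdK|$ separates the points of $Z$.

Since $r-m_0\geq m_0$, the divisor $rdK-L$ has a nonzero section $\tau$. On $\{\tau\neq0\}$, the sections $\tau t_0,\dots,\tau t_n$ of $rdK$ have no common zero and separate different fibres of $\pi$. So $|rdK|$ defines an injective morphism on the dense open set $\pi^{-1}(\Omega)\cap\{\tau\neq0\}$. In characteristic zero this implies that it is birational.
\end{proof}

We can now prove the main theorem, with an explicit value of $r_0$.

\begin{theorem}[Chi--Yau]\label{main}
Let $M$ and $M'$ be $n$-dimensional smooth complex projective varieties of general type. Suppose that $d,m_0$ are positive integers such that $|jdK_M|$ and $|jdK_{M'}|$ are base point free for all $j\geq m_0$. Put $r_0=(n+1)m_0+1$. Then for every $r\geq r_0$ and every linear isometry
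$$\iota:H^0(M,rdK_M)\to H^0(M',rdK_{M'})$$
there are a unique birational map $\psi:M'\dashrightarrow M$ and a unique $c\in\C$ with $|c|=1$ such that $\psi^*=c\iota$.
\end{theorem}

\begin{proof}
Both $|rdK_M|$ and $|rdK_{M'}|$ are birational by Lemma \ref{bound}. Apply Theorem \ref{criterion} with $m=rd$.
\end{proof}

\begin{rema}
In \cite[Theorem 4.1]{cy} the birational map is written in the opposite direction, so it is our $\psi^{-1}$. The number $r_0=r_0(n,m_0)$ there is chosen so that, for $r\geq r_0$, the integer $rd$ satisfies the conditions of \cite[Definition 4.1]{cy}. These require that $rd\geq3$ and that a general point be the only common zero of certain sections of $rdK$. This makes $|rdK|$ birational. So Theorem \ref{criterion} gives the conclusion for every $r_0$ allowed there as well.
\end{rema}

Since Theorem \ref{criterion} makes no assumption on base points, any birationality theorem yields a uniform statement. Bombieri \cite{bomb} proved that $|mK_M|$ is birational for every surface of general type and every $m\geq5$. By Hacon--M\textsuperscript{c}Kernan \cite{hm}, Takayama \cite{taka} and Tsuji \cite{tsuji}, for each $n$ there is an integer $m_n\geq2$ such that $|mK_M|$ is birational for every $n$-dimensional $M$ of general type and every $m\geq m_n$. We obtain the following.

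\begin{theorem}\label{uniform}
The conclusion of Theorem \ref{criterion} holds for all $n$-dimensional $M$ and $M'$ of general type and all $m\geq m_n$. For surfaces it holds for all $m\geq5$.
\end{theorem}

\begin{rema}
Theorem \ref{uniform} contains Theorems 4.2--4.4 of \cite{cy}. Their Theorem 4.5 concerns the image of $\mathrm{Sym}^rH^0(M,mK_M)$ in $H^0(M,rmK_M)$ for $m\geq m_n$. These subspaces define birational maps and correspond to each other under birational pullback, so the proof of Theorem \ref{criterion} applies to them without change.
\end{rema}

\end{document}
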